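# Symmetric tensor products of strict $n$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lack proved that the folk model structure on strict $2$-categories is monoidal for a symmetric tensor product. We determine the dimensions in which such a product exists: the folk model structure on strict $n$-categories underlies a symmetric monoidal model category if and only if $n\le 3$.

For $n=3$ we construct the product and use connections to fold it onto the cartesian product. In particular, the homotopy category of strict $3$-categories is cartesian closed.

For $n\ge4$ the answer follows from a rigidity theorem: every monoidal model structure on strict $n$-categories agrees, up to a duality, with the lax Gray tensor product in dimensions at most $n-2$. Consequently the lax Gray tensor product is, up to duality, the only monoidal model structure on strict $\omega$-categories.

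## 1 Introduction

### 1.1 Gray tensor products and the folk model structure

#### An overview of Gray tensor products

The cartesian product of strict higher categories is badly suited to their homotopy theory. The product of two arrows is a commutative square, which is not cofibrant once $2$-cells are allowed. Gray [Gra74] defined two tensor products of $2$-categories in which this square is filled by a $2$-cell. In the lax product the $2$-cell is arbitrary. In the pseudo product it is invertible, which makes the product symmetric. Lack [Lac02, Lac04] proved that the pseudo product makes $2$-categories a symmetric monoidal model category.

The lax product extends to all dimensions [AS93, Cra95, ABS02, Ste04, AM20]. Ara and Lucas [AL20] proved that it is compatible with the folk model structure of [LMW10], on $\omega$-categories and on $(n,p)$-categories. It is symmetric on $\omega$-groupoids, but not on $n$-categories for $n\geq 2$. This leaves the following question.

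> For which $n$ does the folk model structure on strict $n$-categories underlie a symmetric monoidal model category?

#### Relationship with earlier work

To our knowledge this question was open for every $n\ge3$. The closest results are the following.

- Foltz, Lair and Kelly [FLK80] showed that $\mathbf{Cat}$ has exactly two biclosed monoidal structures. Extending their method, Bourke and Gurski [BG15] showed that Gray-categories admit no monoidal model structure. Their obstruction is the failure of interchange, so it does not apply to strict $n$-categories.
- Henry and Loubaton [HL25] defined a pseudo product of *marked* $\omega$-categories, whose underlying product is still the lax one.
- Campbell [Cpb26] and Taylor [Tay26] gave new symmetric monoidal model structures in dimension $2$.

Our main result answers the question in all dimensions.

**Theorem 5.1.2.** *Let $1\le n\le\omega$. The folk model structure on $n\text{-}\mathbf{Cat}$ underlies a symmetric monoidal model category if and only if $n\le3$.*

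The new positive case has the expected homotopy type.

**Theorem 3.4.1.** *There is a symmetric monoidal model structure $\boxtimes$ on $3\text{-}\mathbf{Cat}$ with a natural weak equivalence $X\boxtimes Y\to X\times Y$. In particular, the homotopy category of $3\text{-}\mathbf{Cat}$ is cartesian closed.*

### 1.2 Transposing a square

The question of symmetry is suggested by an idea of Lucas [Luc16]: the transpose of a cube is a kind of inverse. A square in a cubical $\omega$-category can be folded into a globular $2$-cell by composing it with connections, and it has a transpose exactly when this $2$-cell is invertible. After linearisation, transposing changes the sign of the top cell. Lucas uses these transposes to identify lax and oplax transfors with invertible components.

A symmetry of a tensor product must transpose the square $D_1\boxtimes D_1$. For $n\ge3$, the underlying $2$-category of a cofibrant $n$-category is free, so a strict inverse is not available. The square must instead carry $2$-cells in both directions, exchanged by the symmetry.

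In dimension $3$ this can be done. We replace the inverse by an adjoint equivalence. Connections and folding survive this replacement, and they give the comparison with the cartesian product.

From dimension $4$ on, the $3$-cells of the cube are also freely generated. In $(D_1\boxtimes D_1)\boxtimes D_1$, a generating $3$-cell treats the faces in directions $13$ and $23$ alike. In $D_1\boxtimes(D_1\boxtimes D_1)$, it treats those in directions $12$ and $13$ alike. Since generators are unique, this leaves room for only one $2$-cell in the square, and the sign change then rules out a symmetry.

### 1.3 Rigidity of the lax tensor product

The last argument can be repeated in every dimension. Write $\otimes$ for the lax Gray tensor product. For a sequence of signs $\sigma=(\sigma_k)_{k\ge1}$, let $X^\sigma$ be obtained from $X$ by reversing the $k$-cells with $\sigma_k=-1$, and put $X\otimes^\sigma Y=(X^\sigma\otimes Y^\sigma)^\sigma$.

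**Theorem 5.2.1.** *Every monoidal model structure on $\omega\text{-}\mathbf{Cat}$ is isomorphic to $\otimes^\sigma$ for exactly one $\sigma$ with $\sigma_1=1$.*

The uniqueness theorems of [AM20, Theorem A.15] and, for weak higher categories, of [Cam23] assume that the product is already given on Steiner complexes or on cubes. Henry [Hen18, §5.3] remarks that a list of properties of $\otimes$ would characterise it, and Campion [Cam23] asks for a characterisation with less combinatorial input. Theorem 5.2.1 assumes only the axioms of a monoidal model category.

### 1.4 Organisation

Section 2 recalls the folk model structures and linearisation. Section 3 constructs the symmetric product of $3$-categories. Section 4, which is independent of Section 3, proves the rigidity theorem for $(n,p)$-categories. Section 5 deduces the remaining results.

## 2 Folk model structures

In this section we fix notation and state the published results that we use. All higher categories are strict, and composites are written in diagrammatic order.

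### 2.1 $(n,p)$-categories

We write $D_a$ for the $a$-globe and $i_a:\partial D_a\to D_a$ for its boundary inclusion. We write $U_kX$ for the $k$-category obtained from $X$ by discarding the non-identity cells of dimension greater than $k$, with $U_\omega=\mathrm{id}$.

Fix $1\le n\le\omega$ and $0\le p\le n$. Let $\mathcal C=(n,p)\text{-}\mathbf{Cat}$ be the category of $n$-categories whose cells of dimension greater than $p$ are strictly invertible. Thus $n\text{-}\mathbf{Cat}=(n,n)\text{-}\mathbf{Cat}$. Let $L:\omega\text{-}\mathbf{Cat}\to\mathcal C$ be the reflection. When working in $\mathcal C$ we write $D_a$ and $i_a$ for $LD_a$ and $Li_a$.

The category $\mathcal C$ carries the *folk model structure* ([LMW10], [AL20, §6]). Its cofibrations are generated by the $i_a$, and every object is fibrant. A map $F:X\to Y$ is a weak equivalence if it is surjective on objects up to reversible (that is, weakly invertible) $1$-cells and satisfies the following condition.

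> **(W)** For $k\geq1$, for parallel $(k-1)$-cells $x,x'$ of $X$ and a $k$-cell $v:Fx\to Fx'$, there are a $k$-cell $u:x\to x'$ and a reversible $(k+1)$-cell $Fu\to v$.

Put
$$r=\min(n-1,p),\qquad\text{with }\omega-1=\omega .$$
For finite $k\le r$, the functor $U_k:\omega\text{-}\mathbf{Cat}\to k\text{-}\mathbf{Cat}$ has a right adjoint $\mathrm{cosk}_k$, which adds exactly one $(k+1)$-cell between any two parallel $k$-cells. It takes values in $\mathcal C$. Hence $U_k$ preserves the colimits of $\mathcal C$, and $U_kL\cong U_k$. The inclusions of $k\text{-}\mathbf{Cat}$ into $\mathcal C$ and into $\omega\text{-}\mathbf{Cat}$ are left adjoint to $U_k$, so they also preserve colimits.

**Definition 2.1.1.** A *monoidal model structure* on $\mathcal C$ is a biclosed monoidal structure $\boxtimes$ such that the pushout-product $i\mathbin{\widehat\boxtimes}j$ of two cofibrations is a cofibration, which is trivial if $i$ or $j$ is.

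The usual unit axiom is automatic, by the next lemma. Its argument is that of [FLK80] and [BG15, §2].

**Lemma 2.1.2.** *The identity functor of $\mathcal C$ has no endomorphism other than the identity. The unit of any biclosed monoidal structure on $\mathcal C$ is $D_0$.*

*Proof.* The principal cell of $D_a$ is the only $a$-cell with its source and target. By induction on $a$, a natural endomorphism fixes it, and therefore fixes every cell of every object.

The unit $I$ is not empty, since $\emptyset\boxtimes X=\emptyset$. A constant map $c:I\to D_0\to I$ induces the natural endomorphism $c\boxtimes-$ of the identity functor, whose component at $I$ is $c$. So $c$ is the identity and $I\cong D_0$. ∎

### 2.2 Free $\omega$-categories and linearisation

An $\omega$-category is *free* if it is built from $\emptyset$ by attaching cells along the $i_a$. The attached cells are its *generators*. We use the following facts.

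**(A)** The cofibrant $\omega$-categories are the free ones [Mét08]. The generators of a free $\omega$-category are exactly its indecomposable cells, that is, the non-identity cells having only trivial decompositions [ABG+25, §16.6]. In particular, isomorphisms preserve generators.

**(B)** The *linearisation* $\lambda X$ is an augmented directed complex [Ste04]. The group $\lambda_kX$ is generated by the classes of $k$-cells, subject to $[x\bullet_jy]=[x]+[y]$, and $d[x]=[\mathrm t x]-[\mathrm s x]$. The functor $\lambda$ has a right adjoint $\nu$. If $X$ is free, its generators form a basis of $\lambda X$, in which the class of every cell has non-negative coordinates.

**(C)** The product $\otimes$ on $\omega\text{-}\mathbf{Cat}$ is biclosed, and $\lambda(X\otimes Y)\cong\lambda X\otimes\lambda Y$ with
$$d(x\otimes y)=dx\otimes y+(-1)^{|x|}x\otimes dy.$$
The full subcategory $\Theta$ of globular sums is dense. If $X$ is a finite tensor product of objects of $\Theta$, then $X\to\nu\lambda X$ is invertible. The $\omega$-category $D_a\otimes D_b$ has exactly one non-identity $(a+b)$-cell, and it is obtained from $\partial D_a\otimes D_b\cup D_a\otimes\partial D_b$ by attaching that cell. See [Ste04], [AM20, Appendix A] and [AL20, §§1–3].

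**Lemma 2.2.1.** *Let $S\to T$ be a cofibration of $\mathcal C$ with $S$ cofibrant. Then $U_rS$ and $U_rT$ are free, and $U_rS\to U_rT$ sends generators injectively to generators.*

*Proof.* The map $U_ri_a$ is $i_a$ for $a\le r$ and is invertible otherwise. So $U_r$ sends cofibrations of $\mathcal C$ to cofibrations of $\omega\text{-}\mathbf{Cat}$, and both objects are free by (A).

Moreover, $U_rT$ is a retract, under $U_rS$, of some $T'$ obtained from $U_rS$ by attaching cells. The generators of $U_rS$ are distinct and indecomposable in $T'$. As $U_rT\to T'$ is injective, they are distinct and indecomposable in $U_rT$. ∎

## 3 A symmetric tensor product of $3$-categories

We first equip adjoint equivalences with a connection. We then define the product by a universal property and fold it onto the cartesian product. The symmetric monoidal structure and the model category axioms follow from this comparison.

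### 3.1 Paths and connections

Let $\otimes_G$ be the pseudo Gray product of $2$-categories, with internal hom $\mathrm{Ps}$. We recall two facts.

- The underlying category of $A\otimes_GB$ is the funny product $U_1A\mathbin\square U_1B$ [BG17]. A functor out of a funny product is a map which is functorial in each variable separately.
- The product $\otimes_G$ is a monoidal model structure on $2\text{-}\mathbf{Cat}$. A $2$-functor whose underlying functor freely adjoins objects and arrows is a cofibration [Lac02, Lac04].

A $2$-category is *locally chaotic* if it has exactly one $2$-cell between any two parallel $1$-cells. A $2$-functor into such a $2$-category is the same as a functor between the underlying categories. This plays the role of the principle that a thin cube is determined by its shell [Hig05].

**Definition 3.1.1.** Let $E$ be the locally chaotic $2$-category whose underlying category is free on two arrows $\alpha:0\to1$ and $\beta:1\to0$. The $2$-category of *paths* in $A$ is $PA=\mathrm{Ps}(E,A)$.

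The $2$-category $E$ is the free adjoint equivalence of [Lac04]. The functor $P$ is a right adjoint, so it preserves limits.

In the formulas below, variables range over $2$-categories. An equation between such formulas is an equality of $2$-functors, defined on the product or pullback over which the variables range.

**Lemma 3.1.2.** *There are natural $2$-functors*
$$\partial^\pm:PA\to A,\qquad\epsilon:A\to PA,\qquad\star:PA\times_APA\to PA,\qquad\Gamma:PA\to PPA,$$
*and a natural involution of $PA$, called reversal, with the following properties.*

1. *The operations $\partial^\pm,\epsilon,\star$ form an internal category. Reversal exchanges $\partial^-$ and $\partial^+$, preserves $\epsilon$ and reverses $\star$.*
2. *On $PPA$, write $\partial_1^\pm,\epsilon_1,\star_1$ for the operations on paths in $PA$, and $\partial_2^\pm,\epsilon_2,\star_2$ for the images under $P$ of the operations on paths in $A$. Then $\partial_i^-\Gamma e=e$ and $\partial_i^+\Gamma e=\epsilon\partial^+e$ for $i=1,2$. Moreover $\Gamma\epsilon=\epsilon_1\epsilon$, and*
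$$\Gamma(e\star e')=(\Gamma e\star_2\epsilon_1e')\star_1\Gamma e'.\tag{3.1}$$
3. *The maps $\partial^\pm$ are trivial fibrations.*
4. *If $A$ is locally chaotic, a $2$-functor $K\to PA$ amounts to its two ends $F,G:K\to A$ together with arbitrary $1$-cells $Fk\to Gk$ and $Gk\to Fk$ for each object $k$.*

*Proof.* The inclusions of $0$ and $1$ in $E$ are trivial cofibrations, which gives (3). Let $E_m$ be the colimit of $m$ copies of $E$ glued end to end. Then $\{0\}\to E_m$ is a trivial cofibration, so each hom category of $E_m$ is equivalent to the point. Thus $E_m$ is locally chaotic.

We may therefore define the operations by functors between underlying categories. The maps $\partial^-,\partial^+,\epsilon$ come from $0,1:D_0\to E$ and $E\to D_0$. Composition comes from the map $E\to E_2$ sending $\alpha$ to $\alpha_1\alpha_2$ and $\beta$ to $\beta_2\beta_1$. Reversal comes from exchanging $\alpha$ and $\beta$. The connection $\Gamma$ comes from the map $E\otimes_GE\to E$ which is the identity on $E\otimes_G\{0\}$ and $\{0\}\otimes_GE$, and constant at $1$ on the other two sides.

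Each equation compares two $2$-functors into some $E_m$, so it can be checked on underlying categories. This is immediate except for (3.1). There we compare two $2$-functors $E\otimes_GE\to E_2$, and it suffices to compare the four sides. On both sides of (3.1), the faces $\partial_i^-$ are $e\star e'$ and the faces $\partial_i^+$ are $\epsilon\partial^+e'$.

Finally, (4) follows by considering functors $U_1K\mathbin\square U_1E\to U_1A$. ∎

Equation (3.1) is the transport law of Brown and Spencer [BS76].

Let $W$ be a $3$-category. We write composition along objects by juxtaposition. Since $P$ preserves products, this composition extends to paths in the hom $2$-categories of $W$, and by naturality it commutes with all the operations above. A cell occurring in a product of paths stands for its constant path. In particular, for paths $e:a\to a'$ and $h:b\to b'$ in consecutive hom $2$-categories,
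$$(eb)\star(a'h)=eh=(ah)\star(eb').\tag{3.2}$$

### 3.2 Bimorphisms

**Definition 3.2.1.** Let $X,Y,W$ be $3$-categories. A *bimorphism* $(X,Y)\to W$ consists of $3$-functors $F(-,y):X\to W$ and $F(x,-):Y\to W$, agreeing on objects, and of $2$-functors
$$c:Y(y,y')\times X(x,x')\to PW\big(F(x,y),F(x',y')\big).$$
We abbreviate $F(f,y)$ to $f$ and $F(x,g)$ to $g$. We require that $c(g,f)$ is a path from $gf$ to $fg$, that it is constant when $f$ or $g$ is the identity of an object, and that
$$c(g,ff')=\big(c(g,f)f'\big)\star\big(f\,c(g,f')\big),\qquad c(gg',f)=\big(g\,c(g',f)\big)\star\big(c(g,f)g'\big).\tag{3.3}$$

The set of bimorphisms is an accessible, limit-preserving functor of $W$, so it is represented by a $3$-category $X\boxtimes Y$. Constant paths define a bimorphism into $X\times Y$, and hence a natural map
$$\pi:X\boxtimes Y\to X\times Y.$$

**Proposition 3.2.2.** *The functors $-\boxtimes Y$ and $X\boxtimes-$ have right adjoints.*

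*Proof.* Reversing $c$ exchanges the two equations (3.3), so $X\boxtimes Y\cong Y\boxtimes X$ naturally. It suffices to treat $-\boxtimes Y$.

We define a $3$-category $[Y,W]$ whose objects are the $3$-functors $Y\to W$. An element $\theta$ of $[Y,W](G,H)$ consists of elements $\theta_y$ of $W(Gy,Hy)$ and paths
$$\theta_g:Gg\,\theta_{y'}\to\theta_y\,Hg,$$
$2$-functorial in $g\in Y(y,y')$. We require that $\theta_{1_y}=\epsilon\theta_y$ and $\theta_{gg'}=(Gg\,\theta_{g'})\star(\theta_g\,Hg')$. Formally, $[Y,W](G,H)$ is the subobject cut out by these equations in the product of the $W(Gy,Hy)$ and of the cartesian exponentials $PW(Gy,Hy')^{Y(y,y')}$.

For $\theta:G\to H$ and $\theta':H\to K$, put
$$(\theta\theta')_y=\theta_y\theta'_y,\qquad(\theta\theta')_g=(\theta_g\theta'_{y'})\star(\theta_y\theta'_g).$$
Expand both sides of the required equation for $(\theta\theta')_{gg'}$. Each is a $\star$-composite of four paths, with the same first and last terms. By (3.2), the two middle terms compose on each side to $\theta_g\theta'_{g'}$. So $\theta\theta'$ is well defined. This composition is associative and unital because $\star$ is.

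By cartesian closedness of $2\text{-}\mathbf{Cat}$, a $3$-functor $X\to[Y,W]$ is exactly a bimorphism $(X,Y)\to W$. ∎

We now describe the underlying $2$-category of $X\boxtimes Y$. For $2$-categories $A_1,\dots,A_m$, let $\langle A_1,\dots,A_m\rangle$ be the $2$-category with the following presentation.

- It receives a map from the factors which is $2$-functorial in each variable separately.
- For each ordered pair $i\ne j$, each $1$-cell $f$ of $A_i$, each $1$-cell $g$ of $A_j$ and each choice of objects in the other factors, it has a *crossing* $2$-cell $c_{ij}(g,f):gf\Rightarrow fg$.
- A crossing is an identity when $f$ or $g$ is, and crossings satisfy (3.3), with vertical composition in place of $\star$.

No relation is imposed between $c_{ij}$ and $c_{ji}$, and there is no naturality with respect to $2$-cells.

**Lemma 3.2.3.** *The product $\langle-,-\rangle$ is a symmetric monoidal structure on $2\text{-}\mathbf{Cat}$ with unit $D_0$. The maps $\langle A,B\rangle\to A\times B$ which send crossings to identities commute with its constraints. There is a natural isomorphism $U_2(X\boxtimes Y)\cong\langle U_2X,U_2Y\rangle$ over $U_2(X\times Y)$.*

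*Proof.* A $2$-functor $U_2(X\boxtimes Y)\to B$ is a bimorphism into $\mathrm{cosk}_2B$, whose hom $2$-categories are locally chaotic. By Lemma 3.1.2(4), its component $c$ amounts to two families of crossings, one in each direction. This proves the last claim.

Mapping into locally chaotic $2$-categories shows that $U_1\langle A,B\rangle=U_1A\mathbin\square U_1B$. Consider a $2$-functor $\langle\langle A,B\rangle,C\rangle\to B'$. Its crossings between $\langle A,B\rangle$ and $C$, in either direction, amount to a functor on $U_1\langle A,B\rangle$. This functor takes values in the category of functors $U_1C\to U_1B'$ and lax, respectively oplax, transformations in $B'$. It is therefore freely determined by its restrictions to the two variables $A$ and $B$. Hence
$$\langle\langle A,B\rangle,C\rangle\cong\langle A,B,C\rangle\cong\langle A,\langle B,C\rangle\rangle .$$
The presentation is invariant under permuting the factors, and a factor $D_0$ contributes nothing. All the resulting constraints send each generator to the generator of the same name. So they are natural, satisfy the coherence axioms, and commute with the maps to cartesian products. ∎

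### 3.3 Folding

**Proposition 3.3.1.** *The map $\pi:X\boxtimes Y\to X\times Y$ is bijective on objects and a biequivalence on each hom $2$-category. In particular it is a weak equivalence, and it is fully faithful on $3$-cells.*

Here *fully faithful on $3$-cells* means bijective on the $3$-cells between any two given parallel $2$-cells.

*Proof.* Put $W=X\boxtimes Y$ and $H=X\times Y$, and let $c$ be the universal bimorphism. By Lemma 3.2.3 we may identify the objects of $W$ and $H$. On each hom $2$-category, $\pi$ has the section $N(f,g)=fg$. We shall construct a path from every cell $w$ to its normal form $N\pi w$.

*Step 1: composing normal forms.* For composable $a=(f,g)$ and $a'=(f',g')$ in $H$, put
$$\chi(a,a')=f\,c(g,f')\,g'\ :\ Na\,Na'\to N(aa').$$
This path is constant if $g$ or $f'$ is the identity of an object. We claim that
$$\big(\chi(a,a')\,Na''\big)\star\chi(aa',a'')=\big(Na\,\chi(a',a'')\big)\star\chi(a,a'a'').\tag{3.4}$$
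Indeed, expanding with (3.3) and applying (3.2) to the first two of the three resulting terms turns both sides into
$$\big(f\,c(g,f')\,c(g',f'')\,g''\big)\star\big(ff'\,c(g,f'')\,g'g''\big).$$

*Step 2: a $3$-category of foldings.* Let $M$ have the same objects as $W$, and let
$$M(\xi,\xi')=\{(e,a)\in PW(\xi,\xi')\times H(\xi,\xi')\ :\ \partial^+e=Na\}.$$
Define composition by
$$(e,a)(e',a')=\big((ee')\star\chi(a,a'),\,aa'\big).$$
By (3.4), $M$ is a $3$-category. The formulas $\rho(e,a)=\partial^-e$ and $\rho'(e,a)=a$ define $3$-functors $\rho:M\to W$ and $\rho':M\to H$.

*Step 3: a bimorphism into $M$.* Put $\tilde f=(\epsilon f,(f,1))$ and $\tilde g=(\epsilon g,(1,g))$. These are $3$-functorial in $f$ and in $g$, and
$$\tilde g\tilde f=\big(c(g,f),(f,g)\big),\qquad\tilde f\tilde g=\big(\epsilon(fg),(f,g)\big).$$
A path in $M(\xi,\xi')$ is a pair consisting of a square $\Lambda\in PPW(\xi,\xi')$ and a path $\ell$ in $H(\xi,\xi')$, with $\partial_2^+\Lambda=PN(\ell)$. Such paths compose by $\star_1$ on squares. By Lemma 3.1.2(2),
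$$\tilde c(g,f)=\big(\Gamma c(g,f),\ \epsilon(f,g)\big)$$
is a path from $\tilde g\tilde f$ to $\tilde f\tilde g$. It is constant when $f$ or $g$ is the identity of an object.

We check (3.3). Only the squares matter, since the second components are constant. Put $e_1=c(g,f)f'$ and $e_2=f\,c(g,f')$. We have $\chi((f,g),(f',1))=e_2$, while $\chi((f,1),(f',g))$ is constant. So the squares of $\tilde c(g,f)\tilde f'$ and of $\tilde f\,\tilde c(g,f')$ are respectively
$$\Gamma e_1\star_2\epsilon_1e_2\qquad\text{and}\qquad\Gamma e_2 .$$
By (3.1), their $\star_1$-composite is $\Gamma(e_1\star e_2)=\Gamma c(g,ff')$, as required.

For the second equation, put $e_1=g\,c(g',f)$ and $e_2=c(g,f)g'$. Now $\chi((1,g),(f,g'))=e_2$ and $\chi((f,g),(1,g'))$ is constant, so the same computation applies.

*Step 4: conclusion.* This bimorphism induces $s:W\to M$. Since $\partial_2^-\Gamma c=c$, the universal property gives $\rho s=\mathrm{id}$ and $\rho's=\pi$.

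On each hom $2$-category, the first component of $s$ is therefore a $2$-functor $e$ into paths with $\partial^-e=\mathrm{id}$ and $\partial^+e=N\pi$. As $\partial^\pm$ are biequivalences, so are $e$ and $N\pi$. Since also $\pi N=\mathrm{id}$, the map $\pi$ is a biequivalence on each hom. ∎

### 3.4 The monoidal model structure

The passage from Proposition 3.3.1 to a monoidal structure follows the factorisation method of Lack and of Bourke and Gurski [BG17], one dimension higher.

**Theorem 3.4.1.** *The product $\boxtimes$ is a symmetric monoidal model structure on $3\text{-}\mathbf{Cat}$, and $\pi:X\boxtimes Y\to X\times Y$ is a natural weak equivalence. In particular, the homotopy category of $3\text{-}\mathbf{Cat}$ is cartesian closed.*

*Proof.* We use the following observation twice.

> $(*)$ If $W\to H$ is fully faithful on $3$-cells, then a $3$-functor $Z\to W$ is the same as a $3$-functor $Z\to H$ together with a lift of its underlying $2$-functor to $U_2W$.

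*The symmetric monoidal structure.* Maps which are fully faithful on $3$-cells are closed under composition and cartesian products. So by Proposition 3.3.1, every bracketed $\boxtimes$-product of $X_1,\dots,X_m$ maps to $X_1\times\dots\times X_m$ by such a map. Its underlying $2$-category is the corresponding bracketed $\langle-,-\rangle$-product.

By $(*)$ and Lemma 3.2.3, the constraints of $\times$ and of $\langle-,-\rangle$ combine into associativity, unit and symmetry isomorphisms for $\boxtimes$. Naturality and the coherence axioms hold because they hold for both components. The structure is closed by Proposition 3.2.2.

*Cofibrations.* It suffices to treat $i_a\mathbin{\widehat\boxtimes}i_b$ with $a\ge b$. If $b=0$, this map is $i_a$. Otherwise we compute its underlying $2$-functor using Lemma 3.2.3.

- If $a\ge3$, it is invertible, because $U_2i_a$ is.
- If $a=2$, it is invertible. Indeed, $\langle D_2,B\rangle$ is obtained from $\langle\partial D_2,B\rangle$ by freely adding one $2$-cell for each object of $B$, and $i_b$ is bijective on objects.
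- If $a=b=1$, it freely adds the two crossings.

A trivial fibration of $3$-categories is fully faithful on $3$-cells, and its underlying $2$-functor has the right lifting property against $i_0,i_1,i_2$. By $(*)$, the map $i_a\mathbin{\widehat\boxtimes}i_b$ lifts against it.

*Trivial cofibrations.* Cartesian products preserve weak equivalences, so $\boxtimes$ does too, by Proposition 3.3.1. Let $j:A\to B$ be a trivial cofibration. Since $\partial D_b$ is cofibrant, $j\boxtimes\partial D_b$ is a trivial cofibration, and so is its pushout
$$A\boxtimes D_b\to(A\boxtimes D_b)\amalg_{A\boxtimes\partial D_b}(B\boxtimes\partial D_b).$$
The composite of this map with $j\mathbin{\widehat\boxtimes}i_b$ is the weak equivalence $j\boxtimes D_b$. So $j\mathbin{\widehat\boxtimes}i_b$ is a weak equivalence. Together with symmetry, this proves the pushout-product axiom.

Finally, the derived product of $\boxtimes$ is closed, and $\pi$ identifies it with the cartesian product of the homotopy category. ∎

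## 4 Monoidal model structures on $(n,p)$-categories

Throughout this section, $\boxtimes$ is an *arbitrary* monoidal model structure on $\mathcal C=(n,p)\text{-}\mathbf{Cat}$. We assume that $r=\min(n-1,p)\ge1$ and put $q=r-1$. We describe the generators of a product of globes, use associativity to count them, and then compare $\boxtimes$ with $\otimes$.

### 4.1 Generators of a tensor product

**Definition 4.1.1.** By Lemma 2.2.1, the map $U_r(i_a\mathbin{\widehat\boxtimes}i_b)$ freely adjoins a set of generators. We denote this set by $V(a,b)$, and the dimension of $u\in V(a,b)$ by $|u|\le r$. For an $a$-cell $x$ of $X$ and a $b$-cell $y$ of $Y$, we write $x\boxtimes_uy$ for the image of $u$ under the induced map $D_a\boxtimes D_b\to X\boxtimes Y$.

Suppose that $X$ and $Y$ are *cell complexes* of $\mathcal C$, that is, are built from $\emptyset$ by attaching cells along the $i_a$. Then $X\boxtimes Y$ is built by attaching the $i_a\mathbin{\widehat\boxtimes}i_b$, once for each pair of attached cells. So $U_r(X\boxtimes Y)$ is free on the $x\boxtimes_uy$, where $x$ and $y$ range over the attached cells.

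For $a\le r$, the set $V(a,0)$ has a single element $e_a$, of dimension $a$, because $D_0$ is the unit. The same holds for $V(0,a)$.

**Lemma 4.1.2.** *The class of $x\boxtimes_uy$ in $\lambda(X\boxtimes Y)$ is a biadditive function of $[x]$ and $[y]$.*

*Proof.* We treat the first variable. Let $u\in V(a,b)$ and $F(X)=\lambda_{|u|}(X\boxtimes D_b)$. This functor preserves colimits.

For $j<a$, let $Q=D_a\amalg_{D_j}D_a$ be the generic $j$-composable pair of $a$-cells. Let $\iota_1,\iota_2,\Delta:D_a\to Q$ classify the two cells and their composite. Let $\iota:D_j\to Q$ be their common face and $\kappa:D_a\to D_j$ the collapse. Then
$$F(\Delta)=F(\iota_1)+F(\iota_2)-F(\iota\kappa).$$
To see this, note that $F(Q)\cong F(D_j)\oplus K\oplus K$, where $K=\ker F(\kappa)$. So the two retractions $Q\to D_a$ which collapse one of the cells become jointly injective under $F$. Composing either side of the equation with either retraction gives the identity.

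Now evaluate at $u$. The elements $F(\iota_1)u$ and $F(\iota_2)u$ are basis elements which do not come from $D_j\boxtimes D_b$. The elements $F(\Delta)u$ and $F(\kappa)u$ are classes of cells, so their coordinates are non-negative. As $F(\iota)$ is an inclusion of bases, $F(\kappa)u=0$. Thus $F(\Delta)u=F(\iota_1)u+F(\iota_2)u$, which is the required additivity. ∎

**Lemma 4.1.3.** *The set $V(a,b)$ is empty if $a>r$ or $b>r$. Consequently $U_r(U_rX\boxtimes U_rY)\to U_r(X\boxtimes Y)$ is invertible.*

*Proof.* Suppose that $a>r$ and $u\in V(a,b)$; the case $b>r$ is the same. Then $a\ge n$ or $a>p$.

If $a\ge n$, the fold map $D_a\amalg_{\partial D_a}D_a\to D_a$ is the cofibration $i_{a+1}$ of $\mathcal C$. Its product with $D_b$ identifies two distinct copies of the generator $u$, contradicting Lemma 2.2.1.

If $a>p$, the principal cell $x$ of $D_a$ has an inverse $x'$. Lemma 4.1.2 gives $[x\boxtimes_uy]+[x'\boxtimes_uy]=0$. This is impossible, as the first term is a basis element and the second is non-negative.

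For $a>r$, the map $U_rD_a\to D_a$ attaches only cells of dimension greater than $r$. So the second claim holds on pairs of globes. It follows in general because both sides preserve colimits in each variable. ∎

From now on we write $x\boxtimes_uy$ also for the class of this cell, and extend the notation linearly in $x$, $y$ and $u$. For cell complexes $X,Y$ and $k\le r$ we obtain an isomorphism
$$\lambda_k(X\boxtimes Y)\cong\bigoplus_{a,b}\lambda_aX\otimes\lambda_bY\otimes\mathbb ZV(a,b)_k,\tag{4.1}$$
natural with respect to all maps of $\mathcal C$ between cell complexes.

**Lemma 4.1.4.** *For $u\in V(a,b)$ there are unique elements*
$$\delta_0u\in\mathbb ZV(a,b),\quad\delta_1u\in\mathbb ZV(a-1,b),\quad\delta_2u\in\mathbb ZV(a,b-1),\quad\delta_{12}u\in\mathbb ZV(a-1,b-1),$$
*all of dimension $|u|-1$, such that for all $x$ and $y$*
$$d(x\boxtimes_uy)=x\boxtimes_{\delta_0u}y+dx\boxtimes_{\delta_1u}y+x\boxtimes_{\delta_2u}dy+dx\boxtimes_{\delta_{12}u}dy.\tag{4.2}$$
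*Terms with a negative index are omitted.*

*Proof.* By naturality we may take $x$ and $y$ to be the principal cells of $D_a$ and $D_b$. If $a\ge1$, the collapse $D_a\to D_{a-1}$ kills $x\boxtimes_uy$, and hence its differential. The kernel of $\lambda D_a\to\lambda D_{a-1}$ is the direct summand with basis $x,dx$. The same holds in the second variable, and the claim follows from (4.1). ∎

For $v\in V(a,1)$, define integers $m(v)$ and $m'(v)$ by
$$\delta_2v=m(v)\,e_a,\qquad\delta_{12}v=m'(v)\,e_{a-1},$$
with $m'(v)=0$ if $a=0$, and extend them linearly. Note that $m(v)\ne0$ forces $|v|=a+1$, and $m'(v)\ne0$ forces $|v|=a$.

The next lemma is the only place where we use trivial cofibrations.

**Lemma 4.1.5.** *For every integer $0\le k\le q$, the integers $m(v)$ with $v\in V(k,1)$ generate $\mathbb Z$.*

*Proof.* For $k=0$, the only element of $V(0,1)$ has $m=1$. Let $k\ge1$. Factor $\partial D_1=\{0,1\}\to D_0$ as a relative cell complex $\{0,1\}\to J$ followed by a trivial fibration. Then $\{0\}\to J$ is a trivial cofibration. So
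$$S=(\partial D_k\boxtimes J)\cup(D_k\boxtimes\{0\})\longrightarrow D_k\boxtimes J$$
is a weak equivalence.

Let $x$ be the principal cell of $D_k$. The source and target of $x\boxtimes1$ come from parallel cells of $S$. By (W), there is a $(k+1)$-cell $z$ with target $x\boxtimes1$ whose source comes from $S$. The generator $x\boxtimes1$ does not belong to $S$, so its coefficient in $d[z]$ is $1$.

By (4.2), the only generators whose differential involves $x\boxtimes1$ are the $x\boxtimes_vy$ with $y$ a $1$-cell of $J$ and $v\in V(k,1)$. For these, the coefficient is a multiple of $m(v)$. ∎

We fix, for each such $k$, an element $v_k\in V(k,1)$ with $m(v_k)\ne0$. It has dimension $k+1$.

### 4.2 The associativity constraint

Let $x,y,z$ be the principal cells of $D_a,D_b,D_c$, with $a,b,c\le r$. Call a generator of a triple product *interior* if it does not come from the boundary of any of the three factors. By Lemma 4.1.3, the interior generators of $U_r((D_a\boxtimes D_b)\boxtimes D_c)$ are the
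$$(x\boxtimes_uy)\boxtimes_vz,\qquad u\in V(a,b),\ v\in V(|u|,c).$$
Those of $U_r(D_a\boxtimes(D_b\boxtimes D_c))$ are the
$$x\boxtimes_t(y\boxtimes_wz),\qquad w\in V(b,c),\ t\in V(a,|w|).$$

The associator preserves generators by (A), and it preserves the three boundaries by naturality. So it induces a bijection $\Phi(u,v)=(w,t)$, with $|v|=|t|$. By naturality and Lemma 4.1.2, it sends $(x\boxtimes_uy)\boxtimes_vz$ to $x\boxtimes_t(y\boxtimes_wz)$ for all chains $x,y,z$ of degrees $a,b,c$. We extend $\Phi$ linearly, writing pairs as tensors. When $c=0$, coherence for the unit shows that $\Phi$ is the identity of $V(a,b)$.

**Lemma 4.2.1.** *Let $c=1$ and $\Phi(u,v)=(w,t)$. Then*
$$m(v)\,u+m'(v)\,\delta_0u=m(w)\,\delta_2t.\tag{4.3}$$
*If $b\ge1$, then moreover*
$$m'(v)\,\delta_2u=m'(w)\,\delta_2t,\tag{4.4}$$
$$\Phi(\delta_2u\otimes\delta_1v)=\delta_1w\otimes\delta_2t.\tag{4.5}$$

*Proof.* Compute the differentials of $(x\boxtimes_uy)\boxtimes_vz$ and $x\boxtimes_t(y\boxtimes_wz)$ by applying (4.2) twice. They correspond under the associator. The three equations compare their components along $x\otimes y\otimes dz$, $\ x\otimes dy\otimes dz$ and $x\otimes dy\otimes z$ respectively. ∎

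**Lemma 4.2.2.** *We have $m'=0$. For $a\ge1$ and $v\in V(a,1)$, we have $m(\delta_1v)=-m(v)$.*

*Proof.* Let $v\in V(a,1)$ with $m'(v)\ne0$, so that $|v|=a\geq 1$.

Suppose that $a=1$. Then $v$ is a $1$-cell, so its differential is a difference of two objects. But the component $m'(v)\,dx\otimes dy$ has four non-zero coordinates, a contradiction. Hence $m'$ vanishes on $V(1,1)$.

Suppose that $a\ge2$. Apply (4.4) to the pair $(v_{a-1},v)$, for the triple $(a-1,1,1)$. The right-hand side vanishes because $w\in V(1,1)$. The left-hand side is $m'(v)\,m(v_{a-1})\,e_{a-1}\ne0$, again a contradiction.

Thus $m'=0$. The component of $dd(x\boxtimes_vy)=0$ along $dx\otimes dy$ now reads $m(\delta_1v)+m(v)=0$. ∎

**Proposition 4.2.3.** *If $a+b\le q$, then $V(a,b)$ has exactly one element $u_{a,b}$ of dimension at most $q$, and $|u_{a,b}|=a+b$. If $a+b>q$, it has none.*

*Proof.* We argue by induction on $b$. The case $b=0$ is clear, so let $b\ge1$.

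Let $u\in V(a,b)$ have dimension $k\le q$, and put $(w,t)=\Phi(u,v_k)$. By (4.3) and Lemma 4.2.2,
$$m(w)\,\delta_2t=m(v_k)\,u\ne0 .$$
So $m(w)\ne0$, and Lemma 4.2.2 gives $\delta_1w\ne0$. Multiplying (4.5) by $m(w)$ yields
$$m(w)\,\Phi(\delta_2u\otimes\delta_1v_k)=m(v_k)\,\delta_1w\otimes u\ne0 .$$
Hence $\delta_2u\ne0$. It is a combination of elements of $V(a,b-1)$ of dimension $k-1$. By induction, $k=a+b$ and $\delta_2u$ is a multiple of $u_{a,b-1}$.

It follows that $\delta_1w\otimes u$ is a non-zero rational multiple of $\Phi(u_{a,b-1}\otimes\delta_1v_{a+b})$. The latter does not depend on $u$. Since $u$ is a basis element, this determines $u$.

For existence, suppose that $a+b\le q$ and put $(w,t)=\Phi(u_{a,b-1},v_{a+b-1})$. Equation (4.3) gives $m(w)\ne0$. So $w\in V(b-1,1)$ has dimension $b$, and $t$ is an element of $V(a,b)$ of dimension $a+b$. ∎

For $|x|+|y|\le q$, we now write $x\boxtimes y$ for $x\boxtimes_{u_{|x|,|y|}}y$.

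**Proposition 4.2.4.** *There are signs $\sigma_k$, with $\sigma_1=1$, such that for $|x|=a$, $|y|=b$ and $1\le a+b\le q$,*
$$\sigma_{a+b}\,d(x\boxtimes y)=\sigma_a\,dx\boxtimes y+(-1)^a\sigma_b\,x\boxtimes dy .$$

*Proof.* By Proposition 4.2.3, the terms $\delta_0u_{a,b}$ and $\delta_{12}u_{a,b}$ vanish. So
$$d(x\boxtimes y)=A_{a,b}\,dx\boxtimes y+B_{a,b}\,x\boxtimes dy$$
for some integers, with $A_{a,0}=1$.

For $k+1\le q$ we have $v_k=u_{k,1}$, so $m(v_k)=\pm1$ by Lemma 4.1.5. Put $\sigma_{k+1}=(-1)^km(v_k)$, and $\sigma_k=1$ for $k>q$. Equation (4.3) reads $m(v_{a+b})=m(v_b)B_{a,b+1}$. Hence
$$B_{a,b}=(-1)^a\sigma_{a+b}\sigma_b\qquad(b\ge1).$$
For $a,b\ge1$, the equation $dd=0$ gives $A_{a,b}B_{a-1,b}+B_{a,b}A_{a,b-1}=0$. Thus $A_{a,b}=\sigma_{a+b}\sigma_{a+b-1}A_{a,b-1}$, and by induction $A_{a,b}=\sigma_{a+b}\sigma_a$. ∎

### 4.3 Comparison with the Gray tensor product

**Theorem 4.3.1.** *Let $\boxtimes$ be a monoidal model structure on $(n,p)\text{-}\mathbf{Cat}$ with $\min(n-1,p)\geq1$, and let $q=\min(n-1,p)-1$. There are a sequence of signs $\sigma$ with $\sigma_1=1$ and a natural isomorphism*
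$$U_q(X\boxtimes Y)\cong U_q(X\otimes^\sigma Y).$$

*Proof.* The duality $X\mapsto X^\sigma$ is an automorphism of the model category $\mathcal C$. On linearisations, it multiplies the differential in degree $k$ by $\sigma_k$. After conjugating $\boxtimes$ by the duality given by Proposition 4.2.4, we may assume that all the $\sigma_k$ are $1$.

For $S,T\in\Theta$, we then have a natural isomorphism of augmented directed complexes
$$\lambda U_q(LS\boxtimes LT)\cong(\lambda S\otimes\lambda T)_{\le q},\qquad x\boxtimes y\mapsto x\otimes y,$$
where the subscript discards the degrees greater than $q$. By adjunction and (C), it corresponds to a natural map
$$\theta:U_q(LS\boxtimes LT)\to\nu\big((\lambda S\otimes\lambda T)_{\le q}\big)\cong U_q(S\otimes T).$$
Both sides preserve colimits in each variable as functors on $\omega\text{-}\mathbf{Cat}$, and $\Theta$ is dense. So $\theta$ extends to all pairs of $\omega$-categories. It suffices to prove that it is invertible on $(D_a,D_b)$, which we do by induction on $a+b$.

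The boundary of a globe is a colimit of smaller globes. By induction, $\theta$ is therefore invertible on the source of the pushout-product of $i_a$ and $i_b$. If $a+b>q$, neither side has any further generator, and we are done.

If $a+b\le q$, each side has exactly one further generator, by Proposition 4.2.3 and (C). The map $\theta$ sends the generator $x\boxtimes y$ to an $(a+b)$-cell with class $x\otimes y\ne0$. This cell is not an identity, so by (C) it is the generator of $D_a\otimes D_b$. Hence $\theta$ is invertible. ∎

**Remark 4.3.2.** For $3$-categories we have $q=1$, and this cannot be improved. The product of Section 3 has two generating $2$-cells in $D_1\boxtimes D_1$, whereas $D_1\otimes^\sigma D_1$ has one.

## 5 Symmetry and uniqueness

We draw two consequences from Section 4. The first completes the answer to the question of the introduction, and the second concerns $n=\omega$.

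### 5.1 The obstruction to symmetry

**Proposition 5.1.1.** *Let $n\ge4$ and $p\ge3$, and let $\boxtimes$ be a monoidal model structure on $(n,p)\text{-}\mathbf{Cat}$. There is no natural isomorphism $X\boxtimes Y\cong Y\boxtimes X$. In particular, $\boxtimes$ has no braiding.*

*Proof.* Here $q\ge2$. Let $X$ and $Y$ be two copies of $D_1$, with principal cells $x$ and $y$. By Propositions 4.2.3 and 4.2.4, $x\boxtimes y$ is the only generating $2$-cell of $U_2(X\boxtimes Y)$, and
$$d(x\boxtimes y)=\sigma_2\,(dx\boxtimes y-x\boxtimes dy)\ne0 .$$

Suppose that $\tau$ is a natural isomorphism as in the statement. By Lemma 2.1.2, it is the canonical identification whenever one factor is $D_0$. By naturality, it sends $dx\boxtimes y$ to $y\boxtimes dx$, and $x\boxtimes dy$ to $dy\boxtimes x$. It therefore sends $d(x\boxtimes y)$ to $-d(y\boxtimes x)$. But $\tau$ preserves generators, so it sends $x\boxtimes y$ to $y\boxtimes x$. This is a contradiction. ∎

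**Theorem 5.1.2.** *Let $1\le n\le\omega$. The folk model structure on $n\text{-}\mathbf{Cat}$ underlies a symmetric monoidal model category if and only if $n\le3$.*

*Proof.* For $n=1$ one takes the cartesian product, and for $n=2$ the pseudo Gray product [Lac02, Lac04]. The case $n=3$ is Theorem 3.4.1. For $n\ge4$, apply Proposition 5.1.1 with $p=n$. ∎

**Remark 5.1.3.** Some bound on $p$ is needed in Proposition 5.1.1. For $p\le1$ all transposes exist [Luc16], so the sign obstruction disappears, and for $p=0$ the Gray product is symmetric [AL20]. We do not decide whether $(n,2)\text{-}\mathbf{Cat}$ has a symmetric monoidal model structure for $n\ge4$.

### 5.2 Uniqueness of the Gray tensor product

**Theorem 5.2.1.** *Every monoidal model structure on $\omega\text{-}\mathbf{Cat}$ is isomorphic to $\otimes^\sigma$ for exactly one $\sigma$ with $\sigma_1=1$. Conversely, each $\otimes^\sigma$ is a monoidal model structure.*

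Here an isomorphism of monoidal structures is a strong monoidal structure on the identity functor.

*Proof.* The converse follows from [AL20] by conjugation. Let $\boxtimes$ be a monoidal model structure, so that $q=\omega$. After conjugating, the proof of Theorem 4.3.1 gives a natural isomorphism $\theta:X\boxtimes Y\to X\otimes Y$ with $\lambda\theta(x\boxtimes y)=x\otimes y$. It is compatible with the unit constraints by Lemma 2.1.2.

Compatibility with the associators can be checked on triples of globes, since all the functors involved preserve colimits in each variable. We must compare two maps
$$(D_a\boxtimes D_b)\boxtimes D_c\to D_a\otimes(D_b\otimes D_c).$$
By (C), they are determined by their linearisations. Each $\Phi$ is a bijection between singletons, so the associator of $\boxtimes$ sends $(x\boxtimes y)\boxtimes z$ to $x\boxtimes(y\boxtimes z)$. Both maps therefore send this element to $x\otimes y\otimes z$, and they agree.

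Finally, a natural isomorphism between two monoidal model structures preserves generators, and is the canonical identification when one factor is $D_0$. So it preserves the integers $m(v_k)$. For $\otimes^\sigma$ with $\sigma_1=1$ we have $m(v_k)=(-1)^k\sigma_{k+1}$, which determines $\sigma$. ∎
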